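\documentclass[11pt]{amsart}

\usepackage[letterpaper,centering,margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\title{A short proof of the twisted Atiyah--Segal completion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tH}{{\tilde H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
We give a short proof of the completion theorem for twisted
equivariant $K$-theory of compact Lie groups. The theorem is
elementary for free actions, and Nakayama's lemma carries it down the
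tower of Stiefel manifolds of a faithful representation. The untwisted
theorem is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the following theorem of Lahtinen
\cite{L}.

\begin{theorem}
\label{main}
Suppose that $G$ is a compact Lie group, $X$ is a finite $G$-CW
complex, and $\tau$ is a twisting of $X$ with arbitrary class in
$H^1_G(X;\Z/2)\oplus H^3_G(X;\Z)$. Then pullback along the projection
$\pi\colon EG\times X\to X$ induces an isomorphism
\[
 K_G^{\tau+*}(X)^\wedge_I\xrightarrow{\ \cong\ }
 K_G^{\pi^*\tau+*}(EG\times X).
\]
\end{theorem}

\noindent
The left side is the completion at the kernel $I=I_G$ of the dimension
homomorphism $R(G)\to\Z$. Because $G$ acts freely on $EG\times X$, the
right side is a twisted $K$-group of the orbit space.

\begin{corollary}
Under the same hypotheses,
$K_G^{\tau+*}(X)^\wedge_I\cong K^{\tau+*}(EG\times_G X)$. \qed
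\end{corollary}

For $\tau=0$ the theorem is due to Atiyah and Segal \cite{AS}, who pass
from the circle to tori, then to unitary groups by holomorphic
induction, and finally to all $G$. Adams, Haeberly, Jackowski and May
\cite{AHJM} gave a second proof, by induction over subgroups. Dwyer
\cite{D} treated finite groups with twistings given by group cocycles.
Lahtinen adapts the argument of \cite{AHJM} to twistings given by
graded central extensions, and reaches the remaining twistings by
change of groups and Mayer--Vietoris sequences. There are also
completion theorems for $C^*$-algebras \cite{P} and for $KK$-theory
\cite{AK}. As is pointed out in \cite{AK}, these apply to twisted
$K$-theory; they take finite generation over $R(G)$ as a hypothesis.

Our proof has two steps. The first is to check the theorem for free
actions. The second is to show that it descends from a sphere bundle to
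its base whenever the Euler class comes from $I$. This suffices,
because the space of orthonormal bases of a faithful representation is
a free $G$-space, and is obtained from a point by a finite sequence of
such sphere bundles. The group, the ideal and the twisting stay fixed
during both steps. We therefore need no induction over subgroups, no
reduction to tori, and no comparison of the $I_G$-adic and $I_H$-adic
topologies for $H\leq G$. We use no equivariant spectra, and no
completion theorem is taken as known.

Several ingredients are borrowed. The formulation in terms of towers,
the map $\varphi$ below, and the use of a Gysin sequence (for the
circle) come from \cite{AS}. That Euler classes act nilpotently on each
term of a completed pro-module is a key point of \cite{AHJM}, which
builds on work of Carlsson. The reduction of finite generation to
orbits is as in \cite{L}, but on an orbit a remark about graded modules
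replaces the analysis of Cartan subgroups made there. Closest to our
second step is the work of La Vecchia \cite{LV} and Schwede \cite{Sch}
on the completion theorem of Greenlees and May \cite{GM} for
equivariant bordism. They use the Gysin sequences of the spheres
$U(j)/U(j-1)$ and lift the Euler classes to the augmentation ideal, in
Schwede's case as Chern classes. For general $G$ they then test a map
of module spectra at every closed subgroup. What appears to be new here
is that Nakayama's lemma, applied directly to the Gysin sequences,
already gives the whole theorem.

As in \cite{L}, twisted $K$-theory means the theory constructed by
Freed, Hopkins and Teleman \cite{FHT}. Section~\ref{aux} lists the
results we quote and sets up the comparison map. Section~\ref{free}
deals with free actions, and section~\ref{general} carries out the
descent.

\section{An auxiliary cohomology theory}
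\label{aux}

Fix $G$, $X$ and $\tau$ as in Theorem~\ref{main}. For a $G$-space $Z$,
put
\[
 h(Z)=K_G^{\tau+*}(Z\times X),\qquad *\in\Z/2,
\]
with the twisting pulled back from $X$, and define $h$ on pairs in the
same way. We shall use the following foundational results.

\begin{enumerate}
\item[(A)] Twisted $K$-theory is an additive cohomology theory and a
module over untwisted $K$-theory \cite[\S3]{FHT}. In particular $h$ is
an additive cohomology theory on $G$-spaces, and $R(G)$ acts on $h(Z)$
through $K_G(Z)$.

\item[(B)] A twisting $\tau$ of an orbit $G/H$ is given by a central
extension $\T\to\tH\to H$ and a homomorphism
$\epsilon\colon H\to\{\pm1\}$. Let $\R_\epsilon$ be the corresponding
real line and $S^\epsilon$ its one-point compactification. For compact
$Z$, and likewise for pairs, there is a natural isomorphism
\[
 K_G^{\tau+*}(Z\times G/H)\cong
 \tilde K_\tH^{*+1}(Z_+\wedge S^\epsilon)_1
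\]
of modules over untwisted $G$-equivariant $K$-theory. The subscript
denotes the summand on which the central circle $\T$ acts with
weight~$1$. This is \cite[Example~2.29 and Proposition~3.5]{FHT},
combined with the change of groups from $G$ to $H$.

\item[(C)] The representation ring of a compact Lie group is
Noetherian, and that of any closed subgroup is a finitely generated
module over it \cite[Proposition~3.2 and Corollary~3.3]{SR}.

\item[(D)] For a complex equivariant vector bundle $\xi$ over a locally
compact space, multiplication by the Thom class is an isomorphism in
untwisted equivariant $K$-theory with compact supports. The Thom class
restricts on the zero section to the Euler class $\lambda_{-1}(\xi)$,
where $\lambda_t(\xi)=\sum_i t^i[\Lambda^i\xi]$ \cite[\S3]{SK}.
\end{enumerate}

The next proposition is the only place where subgroups of $G$, or the
nature of $\tau$, play a role.

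\begin{proposition}
\label{basic}
\textup{(i)} The $R(G)$-module $h(\pt)$ is finitely generated.

\textup{(ii)} A complex $G$-vector bundle $\xi$ over a compact
$G$-space $Z$, with sphere bundle $p\colon S\xi\to Z$, has a natural
exact Gysin sequence
\[
 \cdots\to h(S\xi)\xrightarrow{\ \delta\ }h(Z)
 \xrightarrow{\lambda_{-1}(\xi)}h(Z)\xrightarrow{\ p^*\ }h(S\xi)
 \xrightarrow{\ \delta\ }\cdots.
\]
\end{proposition}

\begin{proof}
The sequence in (ii) is that of the pair $(D\xi,S\xi)$, once we know
that multiplication by the Thom class is an isomorphism
$h(Z)\to h(D\xi,S\xi)$. To prove this and (i), attach the cells of $X$
one at a time. On a cell $G/H\times D^m$ the twisting is isomorphic to
one pulled back from $G/H$. By the five lemma and the Noetherian
property, respectively, we may therefore assume that $X=G/H$.

By (B), the Thom map is now the weight $1$ part of the
$\tH$-equivariant Thom map for the pullback of $\xi$ to
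$Z\times\R_\epsilon$. The latter is an isomorphism by (D), and it
preserves weights because $\T$ acts trivially on $\xi$. This proves
(ii).

For (i), let $N=\tilde K_\tH^*(S^\epsilon)$. It is a Noetherian
$R(\tH)$-module, by (C) and the cofiber sequence
$\{\pm1\}_+\to S^0\to S^\epsilon$. Both $R(\tH)$ and $N$ are graded by
weight, and $R(\tH)_0=R(H)$. Choose $x_1,\dots,x_r\in N_1$ generating
the submodule $R(\tH)\cdot N_1$. Any $x\in N_1$ can be written as
$\sum a_ix_i$, and by taking weight $1$ components we may assume that
all $a_i$ lie in $R(H)$. Thus $h(\pt)\cong N_1$ is finitely generated
over $R(H)$, and so over $R(G)$ by (C).
\end{proof}

By a \emph{tower} we mean an inverse sequence
$M_1\leftarrow M_2\leftarrow\cdots$ of $R(G)$-modules. It is
\emph{pro-zero} if for every $k$ some structure map $M_l\to M_k$ is
zero. Let $\cP$ be the abelian category of towers modulo the Serre
subcategory of pro-zero towers. A levelwise map of towers is a
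\emph{pro-isomorphism} if it is invertible in $\cP$, that is, if its
kernel and cokernel are pro-zero. Such a map induces isomorphisms on
$\varprojlim$ and $\varprojlim^1$, since both functors vanish on
pro-zero towers.

We take $EG=\bigcup_k E_k$, where $E_k=G*\dots*G$ is the join of $k$
copies of $G$. In terms of the join coordinates $t_1,\dots,t_k$, the
space $E_k$ is covered by the $k$ closed invariant sets
$F_i=\{t_i\geq1/k\}$, each of which maps equivariantly to $G$. An
element of $I$ vanishes in $K_G(G)=\Z$, so its image in $K_G(E_k)$
lifts to each $K_G(E_k,F_i)$. A product of $k$ such elements thus lifts
to $K_G(E_k,E_k)=0$. Hence $I^k$ annihilates $h(E_k\times Z)$, and the
projections $E_k\times Z\to Z$ induce a map of towers
\[
 \varphi_Z\colon\{h(Z)/I^kh(Z)\}_k\longrightarrow\{h(E_k\times Z)\}_k,
\]
natural in $Z$.

\section{The case of a free action}
\label{free}

\begin{lemma}
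\label{lemfree}
If $Z$ is a compact free $G$-manifold, then $\varphi_Z$ is a
pro-isomorphism.
\end{lemma}

\begin{proof}
A finite trivializing cover for the principal bundle $Z\to Z/G$ and a
partition of unity give a $G$-map $f\colon Z\to E_m$ for some $m$. Let
$k\geq m$. The projection $q\colon E_k\times Z\to Z$ has the section
$(f,\mathrm{id})$, so $q^*$ is injective. It follows that $I^kh(Z)=0$,
and that the $k$th component of $\varphi_Z$ is the injection $q^*$.

Any two $G$-maps $u,v$ from a space to $E_k$ become $G$-homotopic in
$E_{2k}=E_k*E_k$: line segments join each of them to the copy of $u$ in
the second factor. So the inclusion $E_k\times Z\to E_{2k}\times Z$ is
$G$-homotopic to $(y,z)\mapsto(f(z),z)$, which factors through $q$. The
image of $h(E_{2k}\times Z)$ in $h(E_k\times Z)$ therefore lies in
$q^*h(Z)$, and $\coker\varphi_Z$ is pro-zero.
\end{proof}

\section{The general case}
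\label{general}

We shall prove the following sharper form of Theorem~\ref{main}.

\begin{theorem}
\label{pro}
The map $\varphi_\pt\colon\{h(\pt)/I^kh(\pt)\}_k\to\{h(E_k)\}_k$ is a
pro-isomorphism.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{pro}]
The structure maps of the first tower are surjective, so
$\varprojlim^1$ vanishes on it, and hence on the second. The Milnor
sequence now gives degree-preserving isomorphisms
\[
 h(\pt)^\wedge_I\xrightarrow{\ \cong\ }\varprojlim_k h(E_k)
 \xleftarrow{\ \cong\ }h(EG).
\]
By construction, the resulting map $h(\pt)\to h(\pt)^\wedge_I\cong h(EG)$
is $\pi^*$.
\end{proof}

The heart of the proof of Theorem~\ref{pro} is the following descent
lemma.

\begin{lemma}
\label{descent}
Let $Z$ be a compact $G$-space with $h(Z)$ finitely generated over
$R(G)$. Let $\xi$ be a complex $G$-vector bundle over $Z$ such that
$\lambda_{-1}(\xi)\in K_G(Z)$ is the image of an element $e\in I$. Then
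$h(S\xi)$ is finitely generated, and if $\varphi_{S\xi}$ is a
pro-isomorphism, so is $\varphi_Z$.
\end{lemma}

\begin{proof}
We first record Nakayama's lemma for towers: \emph{if $I^kM_k=0$ for
all $k$ and $e\colon M\to M$ is an epimorphism in $\cP$, then $M$ is
pro-zero.} Indeed, for fixed $k$ the map $e^k$ is also an epimorphism,
so $\{M_l/e^kM_l\}_l$ is pro-zero. Hence for some $l$ the image of
$M_l$ in $M_k$ lies in $e^kM_k=0$. It is thus enough to show that $e$
is an epimorphism on the kernel and on the cokernel of
$\varphi=\varphi_Z$.

The Gysin sequence of $\xi$ shows that $h(S\xi)$ is finitely generated.
Reduce this sequence modulo $I^k$, and map it to the Gysin sequence of
the pullback of $\xi$ to $E_k\times Z$. This gives a commutative
diagram of towers
\[
\xymatrix{
 A'\ar[r]^{\delta}\ar[d]^{\varphi'} & A\ar[r]^{e}\ar[d]^{\varphi} &
 A\ar[r]^{p^*}\ar[d]^{\varphi} & A'\ar[r]^{\delta}\ar[d]^{\varphi'} &
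 A\ar[d]^{\varphi}\\
 B'\ar[r]^{\delta} & B\ar[r]^{e} & B\ar[r]^{p^*} &
 B'\ar[r]^{\delta} & B
}
\]
in which $\varphi'=\varphi_{S\xi}$ is invertible in $\cP$. The bottom
row is levelwise exact. The top row is exact in $\cP$, because by the
Artin--Rees lemma $L\mapsto\{L/I^kL\}_k$ is an exact functor from
finitely generated $R(G)$-modules to $\cP$. We now work in $\cP$ and
chase elements, as the Freyd--Mitchell embedding theorem allows.

Let $a\in\ker\varphi$. Then $\varphi'p^*a=0$, so $p^*a=0$ and $a=ea_1$
for some $a_1\in A$. As $e\varphi a_1=0$, we have
$\varphi a_1=\delta\varphi'a'=\varphi\delta a'$ for some $a'\in A'$.
Then $a_1-\delta a'$ lies in $\ker\varphi$, and $e(a_1-\delta a')=a$.
So $e$ is an epimorphism on $\ker\varphi$, and therefore
$\ker\varphi=0$.

Next let $b\in B$, and write $p^*b=\varphi'a'$. Then
$\varphi\delta a'=\delta p^*b=0$, so $\delta a'=0$ by what we have just
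proved. Hence $a'=p^*a$ for some $a\in A$. Now $p^*(b-\varphi a)=0$,
which means that $b\in\varphi A+eB$. So $e$ is an epimorphism on
$\coker\varphi$, and therefore $\coker\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pro}]
Choose a faithful unitary representation $V$ of $G$, of dimension $n$,
and let $W_j$ be the $G$-manifold of orthonormal $j$-frames in $V$.
Then $W_0$ is a point, and $G$ acts freely on $W_n$. For $j<n$ we have
$W_{j+1}=S\xi_j$, where the fiber of $\xi_j\to W_j$ over a frame is its
orthogonal complement.

Define $e_0,\dots,e_n\in R(G)$ by expanding the polynomial
$\lambda_t(V)$ about $t=-1$:
\[
 \lambda_t(V)=\sum_{i=0}^n e_i\,(1+t)^i.
\]
Taking dimensions turns the left side into $(1+t)^n$, so $e_j\in I$ for
$j<n$. Over $W_j$, the frame gives an isomorphism of $G$-vector bundles
$V\cong\C^j\oplus\xi_j$, with $G$ acting trivially on $\C^j$. Hence
\[
 \lambda_t(V)=(1+t)^j\lambda_t(\xi_j)\quad\text{in }K_G(W_j)[t].
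\]
Comparing the coefficients of $(1+t)^j$ shows that
$\lambda_{-1}(\xi_j)$ is the image of $e_j$.

Starting from Proposition~\ref{basic}(i), the first assertion of
Lemma~\ref{descent} now shows that $h(W_0),h(W_1),\dots,h(W_n)$ are
finitely generated. By Lemma~\ref{lemfree}, $\varphi_{W_n}$ is a
pro-isomorphism. By the second assertion of Lemma~\ref{descent}, so are
$\varphi_{W_{n-1}},\dots,\varphi_{W_0}=\varphi_\pt$.
\end{proof}

\begin{remark}
The comparison of adic topologies \cite[Corollary~3.9]{SR}, which is an
input in \cite{AS} and \cite{L}, is here a consequence. The proof of
Theorem~\ref{pro} applies unchanged to any ideal $J$ with
$(e_0,\dots,e_{n-1})\subset J\subset I$ in place of $I$. If $G$ is a
closed subgroup of a compact Lie group $G'$, we may choose $V$ to be
restricted from $G'$ and take $J=I_{G'}R(G)$. For $X=\pt$ and $\tau=0$
the kernel of $\varphi_\pt$ then contains the tower $\{I^k/J^k\}_k$.
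This tower is therefore pro-zero, so $I^l\subset J$ for some $l$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHJM}
J.~F. Adams, J.-P. Haeberly, S.~Jackowski and J.~P. May,
\emph{A generalization of the Atiyah--Segal completion theorem},
Topology \textbf{27} (1988), 1--6.

\bibitem{AK}
Y.~Arano and Y.~Kubota,
\emph{A categorical perspective on the Atiyah--Segal completion theorem
in $KK$-theory}, J. Noncommut. Geom. \textbf{12} (2018), 779--821.

\bibitem{AS}
M.~F. Atiyah and G.~B. Segal,
\emph{Equivariant $K$-theory and completion},
J. Differential Geometry \textbf{3} (1969), 1--18.

\bibitem{D}
C.~Dwyer,
\emph{Twisted equivariant $K$-theory for proper actions of discrete
groups}, $K$-Theory \textbf{38} (2008), 95--111.

\bibitem{FHT}
D.~S. Freed, M.~J. Hopkins and C.~Teleman,
\emph{Loop groups and twisted $K$-theory I},
J. Topol. \textbf{4} (2011), 737--798; arXiv:0711.1906.

\bibitem{GM}
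J.~P.~C. Greenlees and J.~P. May,
\emph{Localization and completion theorems for $MU$-module spectra},
Ann. of Math. (2) \textbf{146} (1997), 509--544.

\bibitem{L}
A.~Lahtinen,
\emph{The Atiyah--Segal completion theorem in twisted $K$-theory},
Algebr. Geom. Topol. \textbf{12} (2012), 1925--1940; arXiv:0809.1273.

\bibitem{LV}
M.~La Vecchia,
\emph{The completion and local cohomology theorems for complex
cobordism for all compact Lie groups}, arXiv:2107.03093.

\bibitem{P}
N.~C. Phillips,
\emph{The Atiyah--Segal completion theorem for $C^*$-algebras},
$K$-Theory \textbf{3} (1989), 479--504.

\bibitem{Sch}
S.~Schwede,
\emph{Chern classes in equivariant bordism}, arXiv:2303.12366.

\bibitem{SR}
G.~Segal,
\emph{The representation ring of a compact Lie group},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 113--128.

\bibitem{SK}
G.~Segal,
\emph{Equivariant $K$-theory},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 129--151.

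\end{thebibliography}

\end{document}
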